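# A three-step proof that gluing orbits forces perfect subsets in local stable and unstable sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antunes, Carvalho, Cordeiro and Cueto proved that if a homeomorphism of an infinite compact metric space has the gluing-orbit property, then all its local stable and unstable sets contain compact perfect sets. Their proof uses Sun's classification of zero-entropy systems, a dichotomy between equicontinuity and sensitivity, and an inductive construction. We give a short proof from the definitions that needs none of these. The first step also gives a short proof of their theorem on hyperspaces.

## 1. The theorem and earlier work

Throughout, $f$ is a homeomorphism of a compact metric space $(X,d)$. The local stable and unstable sets of $x\in X$ are the closed sets

$$
\begin{aligned}
W^s_\varepsilon(x)&=\{y: d(f^ny,f^nx)\le\varepsilon\text{ for all }n\ge0\},\\
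W^u_\varepsilon(x)&=\{y: d(f^{-n}y,f^{-n}x)\le\varepsilon\text{ for all }n\ge0\}.
\end{aligned}
$$

A set is *perfect* if it is nonempty, closed and has no isolated points.

We use the *gluing-orbit property* (see [4, 7]) in the form given in [1]. It requires that for every $\delta>0$ there be an integer $M$ with the following property. For any points $x_1,x_2,\ldots$ and lengths $m_1,m_2,\ldots$, there are a point $w$ and gaps $t_j\in\{1,\ldots,M\}$ such that

$$
d(f^{s_j+i}w,f^ix_j)\le\delta\quad(j\ge1,\ 0\le i\le m_j),
\qquad\text{where } s_j=\sum_{k<j}(m_k+t_k).
$$

We say that $w$ *traces* the segments $(x_j,m_j)$. A finite list of segments can also be traced, since it can be extended to an infinite one.

**Theorem 1.** *Suppose that $X$ is infinite and $f$ has the gluing-orbit property. Then for every $x\in X$ and every $\varepsilon>0$, each of $W^s_\varepsilon(x)$ and $W^u_\varepsilon(x)$ has a compact perfect subset containing $x$.*

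This is the main theorem of Antunes, Carvalho, Cordeiro and Cueto [1], who state it for all sufficiently small $\varepsilon$ and without requiring the subsets to contain $x$. Earlier, Antunes, Carvalho and Tacuri [2] obtained perfect subsets of local unstable sets from sensitivity and shadowing.

To my knowledge, the proof in [1] is the only previous proof of Theorem 1. It runs as follows.

1. The space $X$ is perfect, and $f^{-1}$ has the gluing-orbit property.
2. If $f$ has zero entropy, then it is equicontinuous by the main theorem of Sun [7]. Its inverse is then equicontinuous too, so the local stable and unstable sets contain balls.
3. If $f$ has positive entropy, then it is not uniformly rigid. Together with transitivity, this implies that it is sensitive.
4. In the sensitive case, repeated gluing produces increasing sets of $2^k$ points in $W^u_\varepsilon(x)$, and the closure of their union is perfect.
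5. The equality $h(f)=h(f^{-1})$ transfers the argument to stable sets.

**What is new.** The new ingredient is Step 2 below. If a local unstable set is a single point $p$, then gluing the past of $p$ to arbitrary futures shows that $p$ has a dense orbit, and gluing it to its own future shows that $p$ is periodic. This removes entropy, Sun's theorem, equicontinuity, sensitivity and the case distinction. The perfect set is then given by a formula, with no induction:

$$
\overline{\bigcup_{0<r<\varepsilon}W^u_r(x)}.
$$

Section 2 is the whole proof, and it quotes no result from dynamics. Section 3 reproves the second main theorem of [1]. Section 4 shows that the argument works under a strictly weaker hypothesis and yields a stronger conclusion.

**Credit for the other ingredients.** Step 1 is a standard limiting argument, also used in [1]. The condition it produces is a variant of the barycenter property studied in [5]. The extension of an inequality from a dense orbit to the whole space in Step 2 is the observation in [7, Lemma 3.1]. Step 3 is a non-inductive version of an argument for dynamical balls in [3, Proposition 2.3].

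## 2. Proof of Theorem 1

**Step 1. Any past can be joined to any future.** We claim that

$$
\text{for all }x,y\in X\text{ and }\delta>0\text{ there is }t\ge1\text{ with }
f^t\big(W^u_\delta(x)\big)\cap W^s_\delta(y)\ne\varnothing.
\tag{J}
$$

Let $w_n$ trace the two segments $(f^{-n}x,n)$ and $(y,n)$, with gap $t_n\in\{1,\ldots,M\}$. The point $z_n=f^nw_n$ satisfies

$$
d(f^{-i}z_n,f^{-i}x)\le\delta
\quad\text{and}\quad
d(f^{t_n+i}z_n,f^iy)\le\delta
\qquad(0\le i\le n).
$$

Along a subsequence, $t_n$ is a constant $t$ and $z_n$ converges to a point $z$. By continuity, $z\in W^u_\delta(x)$ and $f^tz\in W^s_\delta(y)$. This proves (J).

From now on we use only (J). Applying $f^{-t}$ to the intersection shows that $f^{-1}$ also satisfies (J), because inverting $f$ exchanges stable and unstable sets. It therefore suffices to treat unstable sets.

**Step 2. No local unstable set is a single point.** Suppose that $W^u_\delta(p)=\{p\}$ for some $p\in X$ and $\delta>0$. Then $W^u_\eta(p)=\{p\}$ for $0<\eta\le\delta$, so (J) says that

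$$
\text{for all }y\in X\text{ and }0<\eta\le\delta\text{ there is }t\ge1\text{ with }f^tp\in W^s_\eta(y).
$$

In particular, the forward orbit of $p$ is dense. Taking $y=p$ and $\eta=\delta$, we obtain $t\ge1$ such that

$$
d(f^tq,q)\le\delta
$$

for every $q$ in that orbit, and hence, by continuity, for every $q\in X$. For the points $q=f^{-n}p$ with $n\ge0$, these inequalities say that $f^tp\in W^u_\delta(p)=\{p\}$. Thus the orbit of $p$ is both finite and dense, which is impossible because $X$ is infinite.

**Step 3. The perfect set.** Put

$$
U=\bigcup_{0<r<\varepsilon}W^u_r(x).
$$

Let $p\in U$, say $p\in W^u_r(x)$ with $r<\varepsilon$. For every $0<\delta<\varepsilon-r$, the triangle inequality gives

$$
W^u_\delta(p)\subset W^u_{r+\delta}(x)\subset U.
$$

By Step 2, $U$ therefore contains a point other than $p$ within distance $\delta$ of $p$. So $U$ has no isolated points, and neither does its closure. Hence $\overline U$ is compact and perfect. It contains $x$ and lies in the closed set $W^u_\varepsilon(x)$. $\blacksquare$

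## 3. The hyperspace theorem

Let $2^X$ be the compact space of nonempty closed subsets of $X$, with the Hausdorff metric $d_H$. Let $2^f$ be the homeomorphism $A\mapsto f(A)$. The second main theorem of [1] follows from Step 1, which did not use that the space is infinite.

**Theorem 2** ([1]). *If $2^f$ has the gluing-orbit property, then $f$ has the gluing-orbit property and is topologically mixing.*

*Proof.* We have $d_H(A,\{x\})=\max_{a\in A}d(a,x)$. So if a set $A$ traces the segments $(\{x_j\},m_j)$, then each of its points traces the segments $(x_j,m_j)$, with the same accuracy and gaps. Thus $f$ has the gluing-orbit property.

Now let $U,V\subset X$ be nonempty open sets. Choose closed balls $B(x,\delta)\subset U$ and $B(y,\delta)\subset V$ with $\delta>0$. Apply (J) for $2^f$ to the point $\{x\}$ and the *fixed point* $X$. This gives $A\in2^X$ and $t\ge1$ such that

$$
d_H(A,\{x\})\le\delta
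\quad\text{and}\quad
d_H(f^nA,X)\le\delta\ \text{ for all }n\ge t.
$$

The first inequality gives $A\subset U$. The second shows that the compact set $f^nA$ meets $B(y,\delta)$. Hence $f^nU\cap V\ne\varnothing$ for all $n\ge t$. $\blacksquare$

## 4. Further consequences of the proof

The proof of Theorem 1 applies to every homeomorphism satisfying (J). In particular, we recover the application in [1] to positively countably expansive homeomorphisms.

**Corollary 3.** *If $f$ satisfies (J) and some local stable or unstable set is countable, then $X$ is a single periodic orbit.*

*Proof.* Compact perfect sets are uncountable, so $X$ is finite. Take $\delta$ smaller than every nonzero distance in $X$. Then (J) says that for all $x,y$ there is $t\ge1$ with $f^tx=y$. $\blacksquare$

For most radii, there is no need to pass to a subset in Theorem 1.

**Corollary 4.** *Suppose that $X$ is infinite and $f$ satisfies (J). For each $x\in X$, the sets $W^s_\varepsilon(x)$ and $W^u_\varepsilon(x)$ are themselves perfect for all but countably many $\varepsilon>0$.*

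*Proof.* By symmetry, consider unstable sets. Fix a countable base for $X$. If $W^u_\varepsilon(x)$ has an isolated point $p$, choose a basic open set $V$ with $V\cap W^u_\varepsilon(x)=\{p\}$. By Step 3, $p\notin W^u_r(x)$ for $0<r<\varepsilon$. Therefore

$$
\varepsilon=\min\{r>0:V\cap W^u_r(x)\ne\varnothing\}.
$$

So $V$ determines $\varepsilon$, and there are only countably many choices of $V$. $\blacksquare$

**Exceptional radii can occur.** Give the unit circle the metric $d(z,w)=|z-w|+|z^2-w^2|$. An irrational rotation is then a minimal isometry. It has the gluing-orbit property, as does every minimal equicontinuous system [6]. Its local stable and unstable sets are closed balls. For small $h$,

$$
d(1,-e^{ih})=2\cos(h/2)+2|\sin h|,
$$

which equals $2$ at $h=0$ and exceeds $2$ otherwise. So $-1$ is isolated in $W^u_2(1)$.

**Condition (J) is strictly weaker than the gluing-orbit property.** Consider the subshift of $\{0,1\}^{\mathbb Z}$ in which the distance between any two consecutive $1$'s is a power of $2$. Take points $x,y$ in it and $k\ge1$. The ray $x_{(-\infty,k]}$ can be extended admissibly to the right by finitely many $0$'s and then a $1$. The ray $y_{[-k,\infty)}$ can be extended to the left in the same way. Identifying the two new $1$'s joins the rays into an admissible sequence. Since $k$ is arbitrary, (J) holds.

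On the other hand, after the word $10^{2^n}$, the next $1$ occurs at least $2^n$ places beyond the end of the word. So the gaps cannot be bounded, and the gluing-orbit property fails.
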